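# A continuum of time scales in the block Glauber dynamics of the CREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local reversible dynamics of the continuous random energy model (CREM) on the hypercube. For Metropolis or heat-bath updates of blocks whose length is $o(N)$ and diverges, however slowly, we find the exponential rate of the relaxation and mixing times, for every variance profile and every temperature. We also find the time scale on which each level of the tree relaxes in equilibrium. When the covariance is concave these scales form a continuum, and we obtain the energy at every exponential time after a moderate change of temperature. In all three results the barriers are measured from one threshold: the free energy reachable by efficient algorithms, taken at $\sqrt2$ times the temperature. For single spin flips we obtain two-sided bounds.

## 1. Introduction

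The standard picture of activated relaxation in a mean field spin glass is a motion among traps arranged on Parisi's tree [5]. For a single level, that is, for the REM, this picture has been confirmed. Aging was proved for the random hopping dynamics in [3] and for the Metropolis dynamics in [7, 12], and the spectral gap was computed in [10]. For several levels, Fontes, Gava and Gayrard [8] found the scaling limit of the GREM-like trap model of Sasaki and Nemoto [20]. Its aging was studied in [13], and versions with infinitely many levels in [11]. In these tree models the barriers are prescribed.

Less is known when the barriers have to come from a hierarchical Hamiltonian. A hopping dynamics of the two-level GREM was analyzed in [9]. For the Metropolis dynamics of the GREM, Nascimento and Fontes [19] bounded the relaxation time in terms of the ground state energy, and gave reasons to doubt that their bound is sharp. Exponential lower bounds for a broad class of spin glasses are in [4]. A continuum of levels has long been expected to produce a continuum of diverging time scales [21]. We know of no earlier determination of such scales for a Glauber dynamics. Here we determine them for the CREM of Bovier and Kurkova [6].

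Configurations of $N$ spins are the leaves of a binary tree. The energy of a leaf is a sum of independent Gaussian variables along its ancestral line, with variance about $a(s)$ at depth $sN$. Let $f(b)$ be the free energy per level at inverse temperature $b$ when $a\equiv1$. A recursive sampling algorithm reaches the free energy $\int f(\beta\sqrt a)$ [14, 15], and the corresponding energy at zero temperature is the threshold for efficient optimization [2]. (A Markov chain on the inner nodes of the tree, designed for sampling, is studied in [16].) We show that the dynamics on the leaves is governed by

$$\kappa(s)=\int_s^1 f\big(\beta\sqrt{a(u)/2}\,\big)\,du .$$

The factor $1/2$ has a simple origin. Changing a spin replaces all the energy below it by an independent copy, and the move carries much flux only if both copies are favorable. The best such pairs behave like the average of the two copies, which has half the variance. The algorithmic form of $\kappa$ appears because pairs that are better than those found level by level occur only in isolated pockets.

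Theorem 5.1 gives the exponential rate of the mixing time, and Theorem 5.2 gives the relaxation time $e^{N\Gamma(s)}$ of each level $s$. When $a$ is nonincreasing,

$$\Gamma(s)=\int_s^1\Big[f\big(\beta\sqrt{a(u)}\,\big)-f\big(\beta\sqrt{a(u)/2}\,\big)\Big]du .$$

Theorem 5.4 describes the dynamics out of equilibrium. After a change of temperature a front climbs the tree from the leaves. Below it the energy has adjusted to the new temperature, and above it the spins keep their initial values.

The exact constants require updates of blocks of diverging length. For single spin flips we prove the same lower bounds on the times, but weaker upper bounds (Theorem 5.5). All our statements are on the exponential scale.

The model is defined in Section 2. Section 3 bounds the Dirichlet form from below by that of a network on the tree. Section 4 constructs matching cut sets. The theorems are stated and proved in Section 5.

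## 2. The model

Put $\ell=\log2$ and $V_n=\{-1,1\}^n$, and consider the tree $\bigcup_{n=0}^NV_n$ with root $\varnothing$. We write $|v|$ for the depth of $v$, $v|_m$ for its ancestor at depth $m$, $v\wedge w$ for the last common ancestor, $v\tau$ for concatenation, and $[v]$ for the set of leaves below $v$.

Fix a Riemann integrable $a:[0,1]\to(0,\bar a]$. Let $A(s)=\int_0^sa$ and $a_n=N\big(A(\frac nN)-A(\frac{n-1}N)\big)$. Let $\xi_v$, $v\ne\varnothing$, be independent centered Gaussian variables with variances $a_{|v|}$, and set

$$H(v)=\sum_{m=1}^{|v|}\xi_{v|_m},\qquad H_v(\tau)=H(v\tau)-H(v).$$

For $\beta>0$ and $\sigma\in V_N$ let

$$W(\sigma)=e^{\beta H(\sigma)},\qquad Z_v=Z_v(\beta)=\sum_{\tau\in V_{N-|v|}}e^{\beta H_v(\tau)},\qquad Z=Z_\varnothing .$$

The Gibbs measure is $G=W/Z$, so large values of $H$ are favored.

A *dynamics* is a continuous time Markov chain $(X_t)$ on $V_N$ with rates $q$ reversible for $W$. Its semigroup is $P_t$ and its Dirichlet form is

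$$\mathcal E(g)=\tfrac12\sum_{\sigma,\sigma'}W(\sigma)q(\sigma,\sigma')\big(g(\sigma)-g(\sigma')\big)^2 .$$

We compare it with

$$\mathcal E_L(g)=\sum_{\{\sigma,\sigma'\}}\min\big(W(\sigma),W(\sigma')\big)\big(g(\sigma)-g(\sigma')\big)^2,$$

where the sum is over the pairs whose disagreements lie within $L$ consecutive positions.

**Definition 2.1.** A dynamics is *local* if the total jump rate from each configuration is at most $e^{o(N)}$ and each jump changes at most $r_N=o(N)$ spins. It *has block length $L$* if $\mathcal E\ge e^{-o(N)}\mathcal E_L$. A *block dynamics* is a local dynamics which has block length $L$ for every fixed $L$. The $o(N)$ terms are deterministic, and $r_N\geq1$.

**Remark 2.2.** Let $L_N\to\infty$ with $L_N=o(N)$. The Metropolis chain that proposes every change within $L_N$ consecutive positions at rate one is a block dynamics. So is the heat-bath chain that resamples each interval of $L_N$ spins at rate one. The single flip versions of both chains are local and have block length $1$.

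We now recall the statics. Let

$$f(b)=\min_{0<\theta\le1}\Big(\frac\ell\theta+\frac{\theta b^2}2\Big)=\begin{cases}\ell+b^2/2,& b\le\sqrt{2\ell},\\ b\sqrt{2\ell},& b\ge\sqrt{2\ell}.\end{cases}$$

Let $\hat a_s$ be the left derivative of the concave hull of $A$ on $[s,1]$. Let $\hat a_{s,t}$ be that of the concave hull of $(A-A(s))^+$ on $[0,t]$. Define

$$F(s)=F(s;\beta)=\int_s^1f\big(\beta\sqrt{\hat a_s}\big),\qquad M(s,t)=\int_0^t\sqrt{2\ell\,\hat a_{s,t}},$$

$$\tilde F(s)=\int_s^1f\big(\beta\sqrt a\big),\qquad \kappa(s)=\int_s^1f\big(\beta\sqrt{a/2}\big).$$

These functions are continuous. For $s<1$ we have $F\ge\tilde F>\kappa$, and $F=\tilde F$ when $a$ is nonincreasing [14]. The result that we import is that, for every nonnegative Riemann integrable profile,

$$\frac1N\mathbb E\log Z\to F(0),\qquad \frac1N\mathbb E\max_{V_N}H\to M(0,1).\tag{2.1}$$

This is due to Bovier and Kurkova [6, Theorems 3.1 and 3.3]; see [2, 14] for this generality.

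**Lemma 2.3.** *For every $\delta>0$ there is $c>0$ such that, for large $N$ and any given $v$ and $m\le n$, each of the following fails with probability at most $e^{-cN}$:*

$$\big|\log Z_v-NF(|v|/N)\big|\le\delta N,\qquad \Big|\max_{w\in V_n}\big(H(w)-H(w|_m)\big)-NM\big(\tfrac mN,\tfrac nN\big)\Big|\le\delta N .$$

*Proof.* Apply (2.1) to $a$ on $[s,1]$ and to $a1_{(s,t]}$ on $[0,t]$. Rounding changes the variances by a total of $o(N)$, and hence the expectations by $o(N)$. By Jensen's inequality the expectations are monotone in $|v|$, $m$ and $n$. The limits are continuous, so the convergence is uniform. Both variables are $O(\sqrt N)$-Lipschitz functions of standard Gaussians, and Gaussian concentration concludes. ∎

We use the following conventions. "Whp" means with probability tending to one over the environment. Two nodes of equal depth are *close* if their Hamming distance is at most $\sqrt{Nr_N}$. Each node is close to $e^{o(N)}$ others.

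Parameters are chosen in this order: a small $\delta>0$, a large $L$, a large $k$, and then $N\to\infty$. The constants in $O(\delta)$ depend only on $a$ and the temperatures. We take $k\geq1/\delta$ so large that the continuous functions which occur vary by at most $\delta$ over distances $1/k$.

Divide the levels into blocks of length $L$, counting from the leaves. The positive depths $N,N-L,\dots$ are the *boundaries*. Put $s_j=j/k$ and $n_0=0$, and for $1\le j\le k$ let $n_j$ be the largest boundary not exceeding $s_jN$. Finally, let

$$\operatorname{cap}(v)=\exp\big(\beta H(v)+N\kappa(s_j)\big),\qquad v\in V_{n_j}.$$

The next two sections show that $\operatorname{cap}(v)$ acts as the conductance joining $v$ to the rest of the tree.

## 3. A representation of the dynamics on the tree

To each node $v$ at a boundary we attach a probability measure $\mu_v$ on $[v]$. For a leaf it is the point mass. Otherwise,

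$$\mu_v=\sum_{w\in V_L}\pi_v(w)\,\mu_{vw},\qquad \pi_v(w)\propto e^{\beta H_v(w)} .$$

This is the output law of the recursive sampler of [14, 15]. We set $\mu_\varnothing=\mu_w$ for a fixed $w\in V_{n_1}$.

For distinct $v,v'$ at the same boundary, let

$$I_v(g)=\sum_{\{\tau,\tau'\}}e^{\beta\min(H_v(\tau),H_v(\tau'))}\big(g(v\tau)-g(v\tau')\big)^2,$$

$$J_{v,v'}(g)=\sum_\tau e^{\beta\min(H_v(\tau),H_{v'}(\tau))}\big(g(v\tau)-g(v'\tau)\big)^2 .$$

The first sum is over the pairs that differ within a single block. Let $R(v,v')$ be the least constant such that, for all $g$,

$$(\mu_vg-\mu_{v'}g)^2\le R(v,v')\,\big(I_v+I_{v'}+J_{v,v'}\big)(g).$$

It depends only on the variables strictly below $v$ and $v'$, and it equals $1$ for leaves. We need it to be small for all pairs at once. We will obtain this from high moments, starting with a single block.

**Lemma 3.1.** *Let $S,S'$ be independent copies of a binary branching random walk of depth $L$, with centered Gaussian increments whose variances depend only on the generation and lie in $[\alpha,\bar a]$. Put*

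$$Y_1=\sum_{w\in V_L}e^{\beta S(w)},\qquad Y_2=\sum_{w\in V_L}e^{\beta\min(S(w),S'(w))}.$$

*For each $p\ge1$ and $i=1,2$, as $L\to\infty$, uniformly in the variances,*

$$\|1/Y_i\|_p\le\exp\big(-Lf(\beta\sqrt{\alpha/i})+o(L)\big).$$

*Proof.* We treat $Y_2$; for $Y_1$, omit the first step. The walks $U=(S+S')/2$ and $D=(S-S')/2$ are independent, and $\min(S,S')=U-|D|$. Jensen's inequality for the Gibbs measure of $U$ gives

$$\mathbb E\log Y_2\ge\mathbb E\log\sum_we^{\beta U(w)}-\beta\sqrt{\bar aL}.$$

The expectation on the right is nondecreasing in the variances. By (2.1) it is therefore at least $Lf(\beta\sqrt{\alpha/2})-o(L)$. This is uniform in $\alpha$, by monotonicity in $\alpha$ and continuity of $f$. The variance of $\log Y_2$ is $O(L)$, so its median obeys the same bound.

Now let $m=\lceil\sqrt L\rceil$, and let $\Delta$ be the maximum of $|S|$ and $|S'|$ at depth $m$. Then $Y_2\ge e^{-\beta\Delta}\max_{u\in V_m}Y^u$, where $Y^u$ is the analogue of $Y_2$ for the subtrees below $u$. The $Y^u$ are i.i.d. and independent of $\Delta$, and $\mathbb Ee^{p\beta\Delta}=e^{O(m)}$. By the first paragraph, $\mathbb P(Y^u<y)\le1/2$ for some $y=\exp(Lf(\beta\sqrt{\alpha/2})-o(L))$. Also $\mathbb E(Y^u)^{-p}\le e^{O(L)}$, as is seen by keeping one term of the sum. Hence

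$$\mathbb E\big(\max_uY^u\big)^{-p}\le y^{-p}+2^{1-2^m}e^{O(L)},$$

and the second term is negligible. ∎

**Lemma 3.2.** *Given $\delta$, if $L$ is large, then whp, for all boundaries $n$ and all distinct $v,v'\in V_n$,*

$$R(v,v')\le e^{-N\kappa(n/N)+\delta N},\qquad \sum_\tau\mu_v(v\tau)^2e^{-\beta H_v(\tau)}\le e^{-N\tilde F(n/N)+\delta N}.$$

*Proof.* Fix $v,v'$ at a boundary $n<N$. Consider the graph with vertices $vw$ and $v'w$, $w\in V_L$, in which each of the two copies of $V_L$ is complete and $vw$ is joined to $v'w$. Give the vertices the weights $\omega(vw)=e^{\beta H_v(w)}$ and $\omega(v'w)=e^{\beta H_{v'}(w)}$. For an edge $e=\{z,z'\}$ write $\omega_e=\min(\omega(z),\omega(z'))$, $J_e=J_{z,z'}$ and $R_e=R(z,z')$. Since $\min(xy,x'y')\ge\min(x,x')\min(y,y')$ for positive numbers,

$$I_v+I_{v'}+J_{v,v'}\ge\sum_z\omega(z)I_z+\sum_e\omega_eJ_e.\tag{3.1}$$

Take a random path in this graph which starts with law $\pi_v$ in the first copy and ends with law $\pi_{v'}$ in the second. Its law may depend on the variables of this block only. Let $\theta_e$ be its expected number of crossings of $e$, and put

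$$\theta(z)=\sum_{e\ni z}\theta_e,\qquad \rho=\sum_z\frac{\theta(z)^2}{\omega(z)},\qquad t_z=\sum_{e\ni z}\theta_e\sqrt{R_e}.$$

Telescoping along the path gives

$$|\mu_vg-\mu_{v'}g|\le\sum_{e=\{z,z'\}}\theta_e|\mu_zg-\mu_{z'}g|\le\sum_zt_z\sqrt{I_z}+\sum_e\theta_e\sqrt{R_eJ_e}.$$

Note that $\sum_e\theta_e^2R_e/\omega_e\le\sum_zt_z^2/\omega(z)$. By (3.1) and two applications of the Cauchy–Schwarz inequality,

$$R(v,v')\le2\sum_z\frac{t_z^2}{\omega(z)}\le2\sum_z\frac{\theta(z)}{\omega(z)}\sum_{e\ni z}\theta_eR_e .$$

The $R_e$ have a common law and are independent of the block. Write $R_n$ for a variable with the law of $R$ at depth $n$. Minkowski's inequality, applied conditionally on the block, yields

$$\|R_n\|_p\le2\|\rho\|_p\,\|R_{n+L}\|_p.\tag{3.2}$$

We now choose the path. Let $Y_1,Y_2$ be as in Lemma 3.1 for the walks $H_v,H_{v'}$ in the block, and let $\lambda(w)=\min(\omega(vw),\omega(v'w))/Y_2$. Sample $w\sim\pi_v$, $w''\sim\lambda$ and $w'\sim\pi_{v'}$ independently, and follow

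$$vw\to vw''\to v'w''\to v'w',$$

omitting trivial steps. Then $\theta(vw)\le\pi_v(w)+2\lambda(w)\le3\omega(vw)/Y_2$, and likewise in the other copy. Since $\sum_z\theta(z)\le6$, we get $\rho\le18/Y_2$.

Take $p=2/\delta$. Iterate (3.2) and apply Lemma 3.1, with $\alpha$ the infimum of $a$ over each block. The exponents add up to a lower Riemann sum for $\kappa$, and the errors to $o(L)N/L$. Thus for large $L$ and then large $N$,

$$\|R_n\|_p\le e^{-N\kappa(n/N)+O(1)+o(N)+\delta N/10}.$$

By Markov's inequality the first claim fails for a given pair with probability at most $e^{-3N/2}$. There are fewer than $2\cdot4^N$ pairs, and $\log4<3/2$.

Call the second sum in the statement $Q_v$. It satisfies $Q_v=Y_1^{-1}\sum_w\pi_v(w)Q_{vw}$, and the same argument applies with Lemma 3.1 for $i=1$. ∎

Let $\mathcal E_L^v$ be the part of $\mathcal E_L$ coming from pairs inside $[v]$. The next lemma is the comparison with the tree.

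**Lemma 3.3.** *Whp the following holds for all $j<k$, all $v\in V_{n_j}$, all $w\in V_{n_{j+1}}$ below $v$, and all $g$:*

$$(\mu_wg-\mu_vg)^2\le e^{O(\delta N)}\,\frac{\mathcal E^v_L(g)}{\operatorname{cap}(v)}.\tag{3.3}$$

*Moreover, for $j\ge1$,*

$$(\mu_vg)^2\le e^{-\beta H(v)-N\tilde F(s_j)+O(\delta N)}\sum_{\sigma\in[v]}W(\sigma)g(\sigma)^2.\tag{3.4}$$

*Proof.* By a union bound, whp $|H(w)-H(v)|\le2N\sqrt{\bar a/k}\le\delta N$ for all such $v,w$. Let $z,z'\in V_{n_{j+1}}$ lie below $v$ and differ in one spin. Then

$$I_z+I_{z'}+J_{z,z'}\le e^{-\beta\min(H(z),H(z'))}\mathcal E_L^v .$$

By Lemma 3.2, $(\mu_zg-\mu_{z'}g)^2$ obeys the bound in (3.3). Any two nodes of $V_{n_{j+1}}$ below $v$ are joined by at most $N$ such steps, and $\mu_v$ is a convex combination of their measures. This proves (3.3). The bound (3.4) follows from the second part of Lemma 3.2 and the Cauchy–Schwarz inequality. ∎

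**Corollary 3.4.** *Whp, for all $j$, all $B\subset V_N$ and all $g$,*

$$\sum_{\sigma\in B}W(\sigma)\big(g(\sigma)-\mu_{\sigma|_{n_j}}g\big)^2\le e^{O(\delta N)}\max_{\sigma\in B,\ j\le i\le k}\Big(Z_{\sigma|_{n_i}}e^{-N\kappa(s_i)}\Big)\,\mathcal E_L(g).$$

*Proof.* Telescope over the ancestors $\sigma|_{n_i}$, $i\ge j$, and apply (3.3). For $v\in V_{n_i}$ we have $W([v])/\operatorname{cap}(v)=Z_ve^{-N\kappa(s_i)}$, and $\sum_{v\in V_{n_i}}\mathcal E_L^v\le\mathcal E_L$. ∎

For single flips the path cannot jump across a block. We send it through nodes of nearly zero energy instead, in the spirit of the good paths of [10, 19].

**Lemma 3.5.** *Corollary 3.4 holds with $\mathcal E_1$ in place of $\mathcal E_L$ and $\kappa_1(s)=\ell(1-s)$ in place of $\kappa$, for a different choice of the measures $\pi_v$.*

*Proof.* Restrict $I_v$ to single flips, and replace the complete graphs by hypercubes. The derivation of (3.2) is unchanged. It suffices to find $\pi_v$, depending only on the block below $v$, and a path for which $\|\rho\|_p\le e^{-\ell L+o(L)}$.

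Let $\|H_v\|_{(6)}$ be the $L^6$ norm of $H_v$ under the uniform measure on $V_L$. Its mean is $O(\sqrt L)$. As a function of the standard Gaussians it is Lipschitz with constant $\sqrt{\bar a}\sum_{n\geq1}2^{-n/6}$. So $\|H_v\|_{(6)}\le L^{0.7}$ except with probability $e^{-cL^{1.4}}$. When this inequality holds, call $w$ *bad* if $H_v(w)<-L^{0.9}$; otherwise call no $w$ bad. The fraction of bad points is at most $L^{-1.2}\le1/(8(L+1))$.

Join $w$ to $w''$ by correcting the spins from left to right. For uniform endpoints each point of this route is uniform, so the route meets a bad point with probability at most $1/8$. Hence at least half of all $w$ have at most a quarter of their routes meeting a bad point. Let $\pi_v$ be uniform on these $w$.

Sample $w\sim\pi_v$ and $w'\sim\pi_{v'}$. Choose $w''$ uniformly among the points for which the routes from $w$ in the first copy and from $w'$ in the second both avoid bad points. At least half of $V_L$ qualifies. Go from $vw$ to $vw''$, cross to $v'w''$, and follow the second route backwards. The pairs $(w,w'')$ and $(w',w'')$ have density at most $4$, so $\theta(z)\le8(L+1)2^{-L}$.

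Along the path $1/\omega\le e^{\beta L^{0.9}}$, outside an event of probability $2e^{-cL^{1.4}}$. That event contributes negligibly to $\|\rho\|_p$, because $\|\max_z1/\omega(z)\|_{2p}\le e^{O(L)}$. ∎

## 4. Cut sets on the tree

We now show that a path cannot travel far at a given depth without crossing a set whose weight is given by $\operatorname{cap}$. A *path* is a sequence of configurations in which consecutive terms differ in at most $r_N$ spins.

**Lemma 4.1.** *Given $\delta$, if $k$ is large, then whp there are sets $\mathcal C_1,\dots,\mathcal C_k\subset V_N$ with the following properties.*

(a) *$W(\mathcal C_j\cap[v])\le e^{\delta N}\operatorname{cap}(v)$ for every $v\in V_{n_j}$.*

(b) *If a path avoids $\mathcal C_j$, except possibly at its last term, then the ancestors at depth $n_j$ of its first and last terms are close.*

*Proof.* Let $d_j=n_{j+1}-n_j$, let $\alpha_j$ be the largest $a_n$ with $n_j<n\le n_{j+1}$, and put

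$$y_j=\exp\Big(d_jf\big(\beta\sqrt{\alpha_j/2}\big)+\frac{\delta N}{3k}\Big).$$

By downward induction we construct $\mathcal C_j$ and a constant $K_j$ such that

$$W(\mathcal C_j\cap[v])\le e^{\beta H(v)+o(N)}\,y_j\cdots y_{k-1},\qquad v\in V_{n_j},\tag{4.1}$$

and such that, along any path avoiding $\mathcal C_j$, the ancestors at depth $n_j$ are within distance $K_jr_N$ of one another. This implies (b). It also implies (a), by the convergence of upper Riemann sums. We start with $\mathcal C_k=V_N$ and $K_k=0$.

Suppose that $\mathcal C_{j+1}$ has been constructed, and put $D=(K_{j+1}+2)r_N$. Let $\mathcal H$ be the set of $h\in V_{d_j}$ with at most $D$ negative coordinates, so that $|\mathcal H|=e^{o(N)}$. For distinct $v,v'\in V_{n_j}$ and $h\in\mathcal H$, let

$$Y(v,v',h)=\sum_{\tau\in V_{d_j}}\exp\big(\beta\min(H_v(\tau),H_{v'}(h\cdot\tau))\big),$$

where $h\cdot\tau$ is the coordinatewise product. This is symmetric in $v$ and $v'$. Bounding the minimum by the average, we get for $0<\theta\le1$

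$$\mathbb EY^\theta\le\exp\big(d_j(\ell+\theta^2\beta^2\alpha_j/4)\big).$$

With $\theta$ the minimizer in the definition of $f(\beta\sqrt{\alpha_j/2})$, Markov's inequality gives $\mathbb P(Y>y_j)\le e^{-cN}$ for some $c=c(\delta,k)>0$.

Call $\{v,v'\}$ *exceptional* if $v,v'$ are within distance $D$ and $Y(v,v',h)>y_j$ for some $h\in\mathcal H$. Disjoint pairs are exceptional independently. Let $m=\lceil1/c\rceil$. The expected number of sequences of $2m$ distinct nodes in which all consecutive pairs are exceptional is at most $2^Ne^{-cmN+o(N)}\to0$. So whp any two nodes connected through exceptional pairs are within distance $2mD$.

Call $v\tau\in V_{n_{j+1}}$ *low* if there are $v'\neq v$ within distance $D$ of $v$, and $h\in\mathcal H$, such that $\{v,v'\}$ is not exceptional and $H_v(\tau)\le H_{v'}(h\cdot\tau)$. Define

$$\mathcal C_j=\bigcup_{w\text{ low}}\mathcal C_{j+1}\cap[w].$$

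For each $v$, the sum of $e^{\beta H_v(\tau)}$ over low $v\tau$ is at most $e^{o(N)}y_j$. This gives (4.1).

Finally, take a path avoiding $\mathcal C_j$, and mark the times at which its ancestor at depth $n_{j+1}$ is not low. At unmarked times the path avoids $\mathcal C_{j+1}$. So that ancestor moves by at most $D$ between consecutive marked times, before the first one, and after the last one. If no time is marked, we are done by induction.

Let $v\tau$ and $v'\tau'$ be the ancestors at consecutive marked times, and suppose $v\ne v'$. Then $\{v,v'\}$ is exceptional. Otherwise, taking $h=\tau\cdot\tau'$, one of $v\tau$ and $v'\tau'$ would be low. Hence the ancestors at depth $n_j$ at all marked times are connected through exceptional pairs, and we may take $K_j=(2m+2)(K_{j+1}+2)$. ∎

## 5. Convergence

### 5.1. Time scales for the CREM

Let

$$b(u)=\min\big\{\beta,\sqrt{2\ell/\hat a_0(u)}\big\},\qquad x(t)=\int_0^tb(u)a(u)\,du.$$

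The function $x$ is strictly increasing. It is the energy profile along the ancestral line of a Gibbs sample (Lemma 5.10). Define

$$\Lambda=\max_{0\le u\le t\le1}\big\{\beta M(u,t)+F(t)-\kappa(u)\big\},$$

$$\Gamma(s)=\max_{s\le u\le t\le1}\big\{\beta(x(t)-x(u))+F(t)-\kappa(u)\big\}.$$

Each is a free energy minus the threshold $\kappa$. For $\Lambda$ it is the free energy of the heaviest subtree at depth $uN$, and for $\Gamma$ that of the subtree containing a Gibbs sample. Both $\Lambda$ and $\Gamma(0)$ are positive for every $\beta>0$.

Let $t_{\rm rel}$ be the inverse spectral gap and $t_{\rm mix}$ the total variation mixing time from the worst start. Below, $T=e^{\gamma N}$ with $\gamma>0$, and probabilities involving $X$ are also averaged over the environment.

**Theorem 5.1.** *For every profile $a$, every $\beta>0$ and every block dynamics,*

$$\frac1N\log t_{\rm rel}\to\Lambda\qquad\text{and}\qquad\frac1N\log t_{\rm mix}\to\Lambda\qquad\text{in probability.}$$

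Let $\Pi_s$ be the kernel that keeps the first $\lfloor sN\rfloor$ spins and resamples the others from their conditional Gibbs law.

**Theorem 5.2.** *Consider a block dynamics with $X_0\sim G$, and let $s\in[0,1]$.*

(a) *If $\gamma<\Gamma(s)$, then $X_T|_{\lfloor sN\rfloor}=X_0|_{\lfloor sN\rfloor}$ with probability tending to one.*

(b) *If $\gamma>\Gamma(s)$, then $\sum_\sigma G(\sigma)\,\|P_T(\sigma,\cdot)-P_T\Pi_s(\sigma,\cdot)\|_{\rm TV}\to0$ in probability.*

Suppose now that $a$ is nonincreasing. Then $x'$ equals

$$e_\beta(u)=\min\big\{\beta a(u),\sqrt{2\ell a(u)}\big\}.$$

Since $\beta e_\beta\le f(\beta\sqrt a)$, we get $\Gamma=F-\kappa$, which is the formula in the Introduction. It decreases continuously and strictly to $0$. Let $s(\gamma)$ be its inverse, with $s(\gamma)=0$ for $\gamma\ge\Gamma(0)$.

**Corollary 5.3.** *In the setting of Theorem 5.2, let $a$ be nonincreasing and $\beta^2a(s(\gamma))<2\ell$. Then $|X_0\wedge X_T|/N\to s(\gamma)$ in probability.*

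**Theorem 5.4.** *Let $a$ be nonincreasing. Start a block dynamics at inverse temperature $\beta$ from the Gibbs measure at inverse temperature $\beta_0$, where $|\beta_0-\beta|<\beta/\sqrt2$. Then, for every $\gamma>0$,*

$$\frac{H(X_T)}N\to\int_0^{s(\gamma)}e_{\beta_0}(u)\,du+\int_{s(\gamma)}^1e_\beta(u)\,du\qquad\text{in probability.}$$

*For $s<s(\gamma)$, we have $X_T|_{\lfloor sN\rfloor}=X_0|_{\lfloor sN\rfloor}$ with probability tending to one.*

**Theorem 5.5.** *The lower bounds in Theorem 5.1, and Theorem 5.2(a), hold for every local dynamics. If the dynamics also has block length $1$, then the upper bounds in Theorem 5.1, and Theorem 5.2(b), hold with $\kappa$ replaced by $\kappa_1(s)=\ell(1-s)$ in the definitions of $\Lambda$ and $\Gamma$.*

**Remark 5.6.** For the branching random walk, $a\equiv1$, we have $M(u,t)=\sqrt{2\ell t(t-u)}$, and elementary calculus gives

$$\Lambda=\frac{\beta^2\log2}{2f(\beta/\sqrt2)},\qquad\Gamma(s)=(1-s)\big(f(\beta)-f(\beta/\sqrt2)\big).$$

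For $\beta^2<2\ell$ the overlap therefore decays as $1-4\gamma/\beta^2$ until it reaches zero, linearly in the logarithm of time.

**Remark 5.7.** For any profile, $\kappa(0)/\beta\to x_*/\sqrt2$ as $\beta\to\infty$, where $x_*=\int_0^1\sqrt{2\ell a}$ is the algorithmic threshold of [2]. So the level that plays the role of the common top of the traps in [5] is extensive. It is neither zero, as in the REM, nor $x_*$ itself.

**Remark 5.8.** Let $a$ be nonincreasing. Convexity of $f$ gives $F-\kappa_1\le(2+\sqrt2)(F-\kappa)$. Theorem 5.5 thus determines the single flip exponent of every level up to the factor $2+\sqrt2$. We do not determine its exact value. Nor do we treat values of $\beta_0$ outside the range of Theorem 5.4.

### 5.2. Auxiliary results for the proofs

We first bound the heaviest subtrees.

**Lemma 5.9.** *Whp, for all $j$ and all $v\in V_{n_j}$,*

$$\log Z_v\le N\max_{i\ge j}\big\{\beta M(s_j,s_i)+F(s_i)\big\}+O(\delta N).$$

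*Proof.* Call $w\in V_{n_i}$ *heavy* if $\log Z_w>N(F(s_i)+\delta)$. By Lemma 2.3 this has probability at most $e^{-cN}$, with $c$ independent of $k$. Take $k$ with $\ell/k<c/2$, and let $m=\lceil2/c\rceil$. A node of $V_{n_i}$ has at most $2^{N/k+L}$ descendants in $V_{n_{i+1}}$, and they are heavy independently. By a union bound, whp no node has $m$ heavy ones.

Leaves are not heavy. So for $j<k$, each leaf below $v$ has a first ancestor $w\in V_{n_i}$, $i>j$, that is not heavy. There are at most $km^k2^{N/k+L}=e^{O(\delta N)}$ such nodes $w$. By Lemma 2.3 each of them contributes at most $\exp N(\beta M(s_j,s_i)+F(s_i)+O(\delta))$ to $Z_v$. ∎

Next we describe the surroundings of a Gibbs sample. Fix a finite set $\mathcal B$ of inverse temperatures containing $\beta$, and put

$$F^*(u;\beta')=\max_{t\ge u}\big\{\beta'(x(t)-x(u))+F(t;\beta')\big\}.$$

Thus $\Gamma(s)=\max_{u\ge s}\{F^*(u;\beta)-\kappa(u)\}$. Call a leaf $\sigma$ *typical* if the following hold for all $n$, all $v\in V_n$ close to $\sigma|_n$, and all $\beta'\in\mathcal B$:

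- (T1) $|H(\sigma|_n)-Nx(n/N)|\le\delta N$.
- (T2) $H(v)\le Nx(|v\wedge\sigma|/N)+\delta N$.
- (T3) $|\log Z_{\sigma|_n}(\beta')-NF^*(n/N;\beta')|\le\delta N$, and $\log Z_v(\beta')\le NF(n/N;\beta')+\delta N$ if $v\ne\sigma|_n$.

**Lemma 5.10.** *The Gibbs measure of the set of typical leaves tends to one in probability.*

*Proof.* We use the planting argument of [1]. Let $b_n=b(n/N)$ and $b_{N+1}=\beta$; this sequence is nondecreasing. Let $\mathbb P^\sigma$ be the law under which $\xi_{\sigma|_n}$ has mean $b_na_n$ for each $n$, all else being unchanged. Note that $x_n:=\sum_{i\le n}b_ia_i=Nx(n/N)+O(1)$.

Under $\mathbb P^\sigma$, the leaf $\sigma$ is typical except with probability $e^{-cN}$. Indeed, (T1) and (T2) are Gaussian tail bounds for $e^{o(N)}$ variables. The second part of (T3) follows from Lemma 2.3. For the first part, decompose $[\sigma|_n]$ into $\sigma$ and the subtrees that branch off its ancestral line, and apply Lemma 2.3 to each subtree.

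It is therefore enough to show that, for every $\delta'>0$, whp

$$G(\sigma)\le e^{O(\delta'N)}\,2^{-N}\frac{d\mathbb P^\sigma}{d\mathbb P}\qquad\text{for all }\sigma.\tag{5.1}$$

Call $t$ a *contact point* if $A$ equals its concave hull at $t$. Between contact points $\hat a_0$ is constant and has the same integral as $a$. On the contact set, $a=\hat a_0$ almost everywhere. So in an integral over $[0,t]$ of $a$ times a function of $\hat a_0$, with $t$ a contact point, we may replace $a$ by $\hat a_0$. In particular,

$$\ell+\int_0^1\big(\beta b-b^2/2\big)a=F(0),\tag{5.2}$$

and $x(t)=M(0,t)$ whenever $t$ is a contact point and $b<\beta$ on $(0,t]$.

If $b_{n+1}>b_n$, then the first contact point $t\ge n/N$ is at most $(n+1)/N$, and $b<\beta$ on $(0,t]$. By Lemma 2.3, whp $H(\sigma|_n)\le x_n+\delta'N$ for all $\sigma$ and all such $n$. Summation by parts now gives

$$\begin{aligned}\beta H(\sigma)&=\sum_nb_n\xi_{\sigma|_n}+\sum_n(b_{n+1}-b_n)H(\sigma|_n)\\&\le\sum_nb_n\xi_{\sigma|_n}+\sum_n(\beta-b_n)b_na_n+\beta\delta'N\\&=\log\frac{d\mathbb P^\sigma}{d\mathbb P}+\sum_n\big(\beta b_n-b_n^2/2\big)a_n+\beta\delta'N.\end{aligned}$$

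Together with (5.2) and $\log Z\ge N(F(0)-\delta')$, this proves (5.1). ∎

### 5.3. Proof of Theorem 5.1

Whp $\log(1/\min G)=O(N)$. Hence $t_{\rm rel}$ and $t_{\rm mix}$ differ by at most a factor $O(N)$ [17], and we need only consider

$$t_{\rm rel}=\sup_g\frac{Z\operatorname{Var}_G(g)}{\mathcal E(g)}.$$

Corollary 3.4 with $j=0$ and $B=V_N$, combined with Lemma 5.9, gives $t_{\rm rel}\le e^{N\Lambda+O(\delta N)}$.

For the lower bound we find two deep traps far from each other. Choose $1\le j\le i\le k$ with

$$\beta M(s_j,s_i)+F(s_i)-\kappa(s_j)\ge\Lambda-O(\delta),$$

and let $m_N=\lceil2\sqrt{Nr_N}\rceil+1$. Among the $w\in V_{n_i}$ whose first $m_N$ spins are $+1$, let $w^+$ maximize $H(w)-H(w|_{n_j})$, breaking ties by a fixed rule. Put $v^+=w^+|_{n_j}$.

The unrestricted maximum is the largest of $2^{m_N}=e^{o(N)}$ copies of this restricted one. By Gaussian concentration, the restricted maximum is also $NM(s_j,s_i)+o(N)$ whp. The node $w^+$ is independent of the variables at depths up to $n_j$ and of those at depths beyond $n_i$. So whp $|H(v)|\le\delta N$ for every $v$ close to $v^+$, and

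$$W([v^+])\ge\exp N\big(\Lambda+\kappa(s_j)-O(\delta)\big).$$

Let $D^+$ be the set of configurations that can be reached from $[v^+]\setminus\mathcal C_j$ by paths avoiding $\mathcal C_j$. Since $\Lambda>0$, Lemma 4.1(a) gives $W(D^+)\ge W([v^+])/2$ for small $\delta$. By Lemma 4.1(b), every jump out of $D^+$ lands in $\mathcal C_j\cap[v]$ for some $v$ close to $v^+$. By reversibility and the bound on the total rates,

$$\mathcal E(1_{D^+})\le e^{o(N)}\sum_{v\text{ close to }v^+}W(\mathcal C_j\cap[v])\le e^{N\kappa(s_j)+O(\delta N)}.$$

Define $D^-$ in the same way, with $-1$ in place of $+1$. By Lemma 4.1(b) and the choice of $m_N$, the two sets are disjoint. One of them has Gibbs measure at most $1/2$, and its indicator shows that $t_{\rm rel}\ge e^{N\Lambda-O(\delta N)}$. ∎

### 5.4. Proofs of Theorems 5.2 and 5.5

*Proof of Theorem 5.2(a).* By continuity there are $\varepsilon>0$ and an interval of values $u>s+\varepsilon$ on which $F^*(u;\beta)-\kappa(u)>\gamma+\varepsilon$. Take $\delta$ small compared with $\varepsilon$, and choose $u=s_j$ in this interval.

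Let $\mathcal T\subset V_{n_j}$ be the set of ancestors of typical leaves. Let $\mathcal C$ be the part of $\mathcal C_j$ lying below nodes close to $\mathcal T$. If $v'$ is close to $v\in\mathcal T$, then $H(v')\le H(v)+O(\delta N)$ by (T1) and (T2). By Lemma 4.1(a) and (T3),

$$W(\mathcal C)\le e^{O(\delta N)}\sum_{v\in\mathcal T}W([v])\frac{e^{N\kappa(u)}}{Z_v}\le Ze^{-(\gamma+\varepsilon/2)N}.$$

The stationary chain hits $\mathcal C$ by time $T$ with probability at most $G(\mathcal C)(1+Te^{o(N)})\to0$.

Suppose that it does not hit $\mathcal C$, and that $X_0$ and $X_T$ are typical. By Lemma 4.1(b), a first visit to $\mathcal C_j$ would occur in $\mathcal C$. So the chain avoids $\mathcal C_j$, and $v'=X_T|_{n_j}$ is close to $X_0|_{n_j}$. If the two differed among the first $\lfloor sN\rfloor$ spins, then (T2) for $X_0$ would give $H(v')\le N(x(s)+\delta)$. But (T1) for $X_T$ gives $H(v')\ge N(x(u)-O(\delta))$. For small $\delta$ these are incompatible. ∎

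*Proof of Theorem 5.2(b).* We use the fact that entropy production must be small at some time, as in [18]. Choose $\varepsilon>0$, a small $\delta$, and $j$ with $s_j\le s$ and $\Gamma(s_j)<\gamma-\varepsilon$.

Let $p_t(\sigma,\sigma')=P_t(\sigma,\sigma')/G(\sigma')$, which is symmetric. Let $\langle\cdot\rangle$ denote the average over independent $\sigma,\sigma'\sim G$. The relative entropy of $P_t(\sigma,\cdot)$ with respect to $G$ starts at $O(N)$ and decreases at rate at least $4\mathcal E(\sqrt{p_t(\sigma,\cdot)})/Z$. Hence, for some $t\le T$,

$$\big\langle\mathcal E\big(\sqrt{p_t(\sigma,\cdot)}\big)\big\rangle\le O(N)Z/T.$$

Apply Corollary 3.4 to $\sqrt{p_t(\sigma,\cdot)}$, with $B$ the set of typical leaves. By (T3) we obtain a function $h(\sigma,\sigma')$, depending on $\sigma'$ only through $\sigma'|_{n_j}$, such that

$$\big\langle(\sqrt{p_t}-h)^21_B(\sigma')\big\rangle\le e^{-\varepsilon N/2}.$$

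Put $\varphi=h^21_B(\sigma')$. Since $\langle p_t1_{B^c}(\sigma')\rangle=G(B^c)\to0$, the Cauchy–Schwarz inequality gives $\langle|p_t-\varphi|\rangle\to0$.

Let $\Pi$ and $\Pi'$ denote $\Pi_s$ acting on $\sigma$ and on $\sigma'$, and let $\chi=\Pi'1_B(\sigma')$. Then

$$\langle|\varphi-\Pi'\varphi|\rangle=2\langle\varphi(1-\chi)\rangle\le2\langle p_t(1-\chi)\rangle+o(1)=2G(B^c)+o(1).$$

So $\langle|p_t-\Pi'p_t|\rangle\to0$. By symmetry this quantity equals $\langle|p_t-\Pi p_t|\rangle$. The latter is nonincreasing in $t$, because the semigroup acting on $\sigma'$ commutes with $\Pi$ and contracts $L^1(G)$. Therefore $\langle|p_T-\Pi'p_T|\rangle\to0$, which is the claim. ∎

*Proof of Corollary 5.3.* The lower bound follows from Theorem 5.2(a). For the upper bound take $s(\gamma)<s<s'$, and let $v,v'$ be the ancestors of $X_0$ at depths $\lfloor sN\rfloor$ and $\lfloor s'N\rfloor$. By Theorem 5.2(b), the probability that $X_T\in[v']$ is at most the mean of $G([v'])/G([v])$, plus $o(1)$. For typical $X_0$ this ratio is

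$$\exp\Big(-N\int_s^{s'}\big(\ell-\beta^2a/2\big)+O(\delta N)\Big),$$

which tends to zero for small $\delta$. ∎

*Proof of Theorem 5.5.* The lower bound in Section 5.3 and the proof of Theorem 5.2(a) use only that the dynamics is local. The other two arguments use the block length only through Corollary 3.4, which we replace by Lemma 3.5. ∎

### 5.5. Proof of Theorem 5.4

In this subsection "typical" refers to the Gibbs measure $G_0$ at $\beta_0$, whose profile is $x_0(u)=\int_0^ue_{\beta_0}$. The symbols $W$, $F$, $\kappa$ and $\operatorname{cap}$ still refer to $\beta$. Fix $0<\varepsilon<\beta\bar a$, and take $\mathcal B=\{\beta_0,\beta,\beta\pm\varepsilon/\bar a\}$. Since $\beta'e_{\beta_0}\le f(\beta'\sqrt a)$, we have $F^*(u;\beta')=F(u;\beta')$ for every $\beta'$.

Put

$$\Phi(u)=\int_0^u\big[f(\beta_0\sqrt a)+(\beta-\beta_0)e_{\beta_0}\big].$$

If $v\in V_{n_i}$ is an ancestor of a typical leaf, then (T1) and (T3) give

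$$G_0([v])=\exp\big(\beta H(v)-N\Phi(s_i)+O(\delta N)\big).\tag{5.3}$$

The hypothesis on $\beta_0$ is used to show that **$\Phi+\kappa$ is strictly increasing**. Write $z=\beta\sqrt a$ and $y=\min(\beta_0\sqrt a,\sqrt{2\ell})$. The integrand of $\Phi$ is $\ell+zy-y^2/2$, and we must show that it exceeds $f(z/\sqrt2)$.

- If $|y-z|<z/\sqrt2$, it exceeds $\ell+z^2/4\ge f(z/\sqrt2)$.
- Otherwise the hypothesis forces $y=\sqrt{2\ell}\le(1-1/\sqrt2)z$. The integrand is then $zy$, while $f(z/\sqrt2)=zy/\sqrt2$.

Assume for now that $\gamma<\Gamma(0)$, and write $s_*=s(\gamma)$. Let $\nu$ be the restriction of $G_0$ to the typical leaves, and put

$$\|g\|^2=\sum_\sigma W(\sigma)g(\sigma)^2,\qquad \mathcal Q(g)=\mathcal E(g)+\|g\|^2/T.$$

*Step 1: an energy bound.* We claim that whp, for all $g$,

$$(\nu g)^2\le e^{-N(\Phi+\kappa)(s_*)+O(\delta N)}\,\mathcal Q(g).\tag{5.4}$$

Choose $j\ge1$ with $|s_j-s_*|\le1/k$, and write

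$$\nu g=\sum_{i=j}^{k-1}\sum_\sigma\nu(\sigma)\big(\mu_{\sigma|_{n_{i+1}}}g-\mu_{\sigma|_{n_i}}g\big)+\sum_{v\in V_{n_j}}\nu([v])\,\mu_vg.$$

By (3.3), the Cauchy–Schwarz inequality and (5.3), the square of the $i$th term is at most

$$e^{O(\delta N)}\max_{v\in V_{n_i}}\frac{\nu([v])}{\operatorname{cap}(v)}\,\mathcal E(g)\le e^{-N(\Phi+\kappa)(s_i)+O(\delta N)}\mathcal E(g).$$

Similarly, (3.4) bounds the square of the last sum by $e^{-N(\Phi+F)(s_*)+O(\delta N)}\|g\|^2$. Now (5.4) follows from the monotonicity of $\Phi+\kappa$ and from $F(s_*)=\kappa(s_*)+\gamma$.

We draw two consequences, writing $\mathbf P_\nu$ for the law of the chain started from $\nu$ in a fixed environment. First, $\mathcal Q(P_Tg)\le\|g\|^2/T$ by the spectral theorem. So for every set $B$,

$$\mathbf P_\nu(X_T\in B)^2\le e^{-N(\Phi+F)(s_*)+O(\delta N)}\,W(B).\tag{5.5}$$

Second, let $\tau_{\mathcal C}$ be the hitting time of a set $\mathcal C$. The function $\sigma\mapsto\mathbf E_\sigma e^{-\tau_{\mathcal C}/T}$ minimizes $\mathcal Q$ among the functions equal to $1$ on $\mathcal C$. Also $\mathcal Q(1_{\mathcal C})\le e^{o(N)}W(\mathcal C)$. Hence

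$$\mathbf P_\nu(\tau_{\mathcal C}\le T)^2\le e^{-N(\Phi+\kappa)(s_*)+O(\delta N)}\,W(\mathcal C).\tag{5.6}$$

*Step 2: confinement.* Take a small $\eta>0$, then $\delta$ much smaller, and then $u=s_i$ within $1/k$ of $s_*-\eta$. Let $\mathcal N\subset V_{n_i}$ be the set of nodes close to an ancestor of a typical leaf. By (5.3), (T1) and (T2),

$$|\mathcal N|\le e^{N(\Phi(u)-\beta x_0(u))+O(\delta N)},\qquad \max_{v\in\mathcal N}H(v)\le N(x_0(u)+\delta).\tag{5.7}$$

By Lemma 4.1(a), the part $\mathcal C$ of $\mathcal C_i$ below $\mathcal N$ has weight at most $e^{N(\Phi+\kappa)(u)+O(\delta N)}$. Since $\Phi+\kappa$ is strictly increasing, (5.6) shows that $\mathcal C$ is hit by time $T$ with vanishing probability. By Lemmas 4.1(b) and 5.10, with probability tending to one $X_T|_{n_i}$ is close to $X_0|_{n_i}$ and belongs to $\mathcal N$.

*Step 3: the energy.* Put $E_u=x_0(u)+\int_u^1e_\beta$ and $t=\pm\varepsilon/\bar a$. Since $f'$ is $1$-Lipschitz,

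$$F(u;\beta+t)\le F(u)+t\int_u^1e_\beta+\frac{\bar at^2}2.$$

By (5.7) and (T3),

$$\sum_{v\in\mathcal N}\sum_{\sigma\in[v]}e^{(\beta+t)H(\sigma)}\le\exp N\Big((\Phi+F)(u)+tE_u+\frac{\bar at^2}2+O(\delta)\Big).$$

Let $B$ be the set of leaves below $\mathcal N$ with $|H(\sigma)/N-E_u|>\varepsilon$. The last bound, used with both signs of $t$, gives

$$W(B)\le\exp N\Big((\Phi+F)(u)-\frac{\varepsilon^2}{2\bar a}+O(\delta)\Big).$$

The function $\Phi+F$ is Lipschitz. So for small $\eta$, (5.5) gives $\mathbf P_\nu(X_T\in B)\to0$. Since $E_u=E_{s_*}+O(\eta)$ and $\varepsilon$ is arbitrary, the first claim follows.

*Step 4: memory.* Let $s<s_*$, and suppose that $X_T|_{n_i}$ differs from $X_0|_{n_i}$ among the first $\lfloor sN\rfloor$ spins. By Step 2 and (T2), we may assume that $X_T$ lies below a node $v\in\mathcal N$ with $H(v)\le N(x_0(s)+\delta)$. By (5.7) and (T3), the leaves below such nodes have total weight at most

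$$\exp N\big((\Phi+F)(u)-\beta(x_0(u)-x_0(s))+O(\delta)\big).$$

For small $\eta$, (5.5) shows that this event has vanishing probability.

It remains to treat $\gamma\ge\Gamma(0)$. Step 1, with $s_*=0$ and $j=1$, gives (5.4) with $T_0=e^{N\Gamma(0)}$ in place of $T$. Applying it to $P_{T_0}(P_{T-T_0}1_B)$ gives (5.5) with $s_*=0$. Step 3 then applies with $u=0$ and $\mathcal N=\{\varnothing\}$. ∎
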